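\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfH}{\mathbb{H}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfT}{\mathbb{T}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bnabla}{\bar{\nabla}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Constant Curvature via Periodic Graphs]
{Convex Hypersurfaces of Constant Curvature in Hyperbolic Space
via Periodic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guan and Spruck that the boundary of
any bounded smooth domain in $\bfR^n\subset\partial_\infty\bfH^{n+1}$ spans a
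complete locally strictly convex hypersurface with $f(\kappa)=\sigma\in(0,1)$
and bounded principal curvatures. The hypersurface is obtained as a limit of
graphs over a torus which solve a penalized equation. No Dirichlet problem has
to be solved, so no boundary estimates for second derivatives are needed. The
curvature bound comes from a maximum principle argument with no parameters to
choose and no splitting of the indices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The purpose of this paper is to give a short proof of the existence theorem
of Guan and Spruck \cite{GS} for the asymptotic Plateau problem in hyperbolic
space. The problem asks for a complete hypersurface $\Sigma\subset\bfH^{n+1}$
with positive principal curvatures $\kappa[\Sigma]=(\kappa_1,\dots,\kappa_n)$
such that
\begin{equation}
\label{plateau}
f(\kappa[\Sigma])=\sigma,\qquad \partial\Sigma=\Gamma,
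\end{equation}
where $\sigma\in(0,1)$ and $\Gamma\subset\partial_\infty\bfH^{n+1}$ are
prescribed. Throughout, $\bfH^{n+1}$ is the half-space
$\{(x,x_{n+1}):x\in\bfR^n,\ x_{n+1}>0\}$ with the metric
$\bar g=x_{n+1}^{-2}\sum dx_i^2$, and $\partial\Sigma$ is the Euclidean
boundary.

The curvature function $f$ is smooth and symmetric in the cone
$K_n^+=\{\lambda\in\bfR^n:\text{all }\lambda_i>0\}$, continuous on its
closure, and subject to the conditions
\begin{gather}
\label{f1}
f_i:=\partial f/\partial\lambda_i>0\ \text{ and $f$ is concave in $K_n^+$},\\
\label{f2}
f>0\ \text{ in $K_n^+$},\qquad f=0\ \text{ on $\partial K_n^+$},\\
\label{f3}
f(1,\dots,1)=1,\qquad f(t\lambda)=tf(\lambda)\ \text{ for $t>0$}.
\end{gather}
The model examples are the quotients $(H_n/H_l)^{1/(n-l)}$, $0\le l<n$, of
normalized elementary symmetric polynomials. Monotonicity and \eqref{f3} give
\begin{equation}
\label{f4}
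\min\lambda_i\le f(\lambda)\le\max\lambda_i,\qquad
\sum f_i\lambda_i=f .
\end{equation}

Let $\Sigma$ be the graph of a function $u>0$, oriented upward. Its
hyperbolic and Euclidean principal curvatures are related by
\begin{equation}
\label{kappa}
\kappa_i=x_{n+1}\kappa_i^e+\nu,
\end{equation}
where $\nu$ is the vertical component of the Euclidean unit normal; this
relation holds for every oriented hypersurface. For a graph, $\nu=1/w$ with
$w=\sqrt{1+|Du|^2}$, and $\kappa[u]:=\kappa[\Sigma]$ consists of the
eigenvalues of
\begin{equation}
\label{A}
A[u]=\frac1w\big(I+u\,\gamma\,D^2u\,\gamma\big)
    =\frac1{2w}\,\gamma\,D^2(u^2+|x|^2)\,\gamma,
\end{equation}
where $\gamma=(I+Du\otimes Du)^{-1/2}$. A positive function $u$ is
\emph{admissible} if $A[u]>0$, that is, if $D^2(u^2+|x|^2)>0$. At such
functions the operator $f(\kappa[u])$ is smooth, elliptic, and concave in
$D^2u$; see \cite{CNS3}.

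The result to be proved is the main theorem of \cite{GS} (Theorem 1.2 there).

\begin{theorem}
\label{main}
Assume \eqref{f1}--\eqref{f3}. Let $\sigma\in(0,1)$, let
$\Omega\subset\bfR^n$ be a bounded smooth domain, and put
$\Gamma=\partial\Omega\times\{0\}$. There is an admissible function
$u\in C^\infty(\Omega)\cap C^1(\ol\Omega)$, vanishing on $\partial\Omega$,
whose graph is a complete locally strictly convex solution of
\eqref{plateau}. It satisfies $u^2\in C^\infty(\Omega)\cap C^{1,1}(\ol\Omega)$
and
\begin{gather}
\label{main1}
C^{-1}\le\kappa_i\le C,\qquad u|D^2u|\le C\quad\text{in $\Omega$},\\
\label{main2}
\sqrt{1+|Du|^2}=\frac1\sigma\quad\text{on $\partial\Omega$}.
\end{gather}
\end{theorem}

The case of Gauss curvature goes back to Labourie \cite{Labourie} for $n=2$
and to Rosenberg and Spruck \cite{RS}. Guan, Spruck and Szapiel \cite{GSS}
treated general $f$ for $\sigma^2>\frac18$, and the full range was reached in
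\cite{GS}. Those two papers impose one more condition on $f$, which Guan,
Spruck and Xiao \cite{GSX} dropped in an extension that starts from the
theorem of \cite{GS}. It plays no role here. Other proofs are due to Xiao
\cite{Xiao}, by a curvature flow, to Hong, Li and Zhang \cite{HLZ}, by
Dirichlet problems for geodesic graphs, and to Smith \cite{Smith}, by a study
of the singular sets of convex hypersurfaces of constant curvature.

The proof in \cite{GS} has two substantial parts. One, taken from \cite{GSS},
is the solution of the Dirichlet problem with $u=\e$ on $\partial\Omega$,
including a boundary estimate for second derivatives which is uniform in
$\e$. The other is a maximum principle for the largest principal curvature
$\kappa_{\max}$. We dispense with the first part and shorten the second.

In place of a Dirichlet problem we consider periodic graphs, that is,
functions on a torus $\bfT=\bfR^n/L\mathbb{Z}^n$. Given $m\ge1$, define the
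smooth penalty function
\begin{equation}
\label{beta}
\beta(s)=\sigma\ \text{ for $s\le m$},\qquad
\beta(s)=\sigma+s^3e^{-1/(s-m)}\ \text{ for $s>m$}.
\end{equation}
Let $\rho\in C^\infty(\bfT)$ be a weight with
\begin{equation}
\label{rho}
\rho>0,\qquad |D\rho|\le1,\qquad \rho\,|D^2\rho|\le1,
\end{equation}
matrices being measured in the operator norm. The approximating equation is
\begin{equation}
\label{pen}
f(\kappa[u])=\beta(u/\rho)\quad\text{on $\bfT$}.
\end{equation}

\begin{theorem}
\label{periodic}
Equation \eqref{pen} has an admissible solution $u\in C^\infty(\bfT)$. Every
such solution satisfies
\begin{equation}
\label{est}
(1-\sigma)\rho\le u\le C\rho,\qquad |Du|+u|D^2u|\le C,\qquad
C^{-1}\le\kappa_i\le C,
\end{equation}
where $C$ depends only on $n$, $f$, $\sigma$ and $m$.
\end{theorem}

Since $C$ does not depend on $\rho$, we may let $\rho$ tend to a defining
function inside $\Omega$ and to zero outside. The part of the graph outside
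$\Omega$ then disappears into the ideal boundary. A comparison with spheres
shows that, for large $m$, the remaining part solves $f(\kappa)=\sigma$, and
the same comparison yields \eqref{main2}.

The bounds for $u$ and $Du$ in \eqref{est} are elementary. The bound for the
curvature follows from the next result.

\begin{theorem}
\label{curv}
Let $u\in C^\infty(\bfT)$ be an admissible solution of
$f(\kappa[u])=\psi(x,u)$, where $\psi\ge\sigma$ is a smooth function on
$\bfH^{n+1}$. Suppose the hyperbolic gradient and Hessian of $\psi$ have norm
at most $\Lambda$ at all points of the graph. Then
\[
\kappa_{\max}\le\Big(5+\frac{3\Lambda}{\sigma}\Big)\max_{\bfT}\,(1+|Du|^2).
\]
\end{theorem}

\begin{remark}
i. The computation behind Theorem \ref{curv} follows that of \cite{GS},
including the use of the concavity term against the gradient term (compare
Sheng, Urbas and Wang \cite{SUW}). The test function in \cite{GS} is
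$\kappa_{\max}/(\nu-a)$ with $a>0$. Lu \cite{Lu}, Mei and Yan \cite{MY} and
Wang \cite{Wang} use $\kappa_{\max}/\nu^N$ with $N>1$ for the $H_k$ equations
in G\aa rding cones. Both choices create a positive multiple of
$\sum f_i(1+\kappa_i^2)$ with which to absorb errors. The point here is that
in $K_n^+$ this term is unnecessary. We take $\kappa_{\max}/\nu$, and the
single inequality \eqref{key} replaces the case analysis of \cite{GS}.

ii. Penalization is a classical device from obstacle problems, and the
solution of prescribed curvature equations for closed hypersurfaces between
barriers goes back to \cite{CNS4,Gerhardt}, among others. Equidistant spheres
are the usual barriers for \eqref{plateau}, see \cite{GSS}, and convexity was
already used to bound the gradient in \cite{RS}.
\end{remark}

Section \ref{sec2} collects the formulas we need. The height and gradient are
estimated in Section \ref{sec3} and the curvature in Section \ref{sec4}.
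Theorems \ref{periodic} and \ref{main} are proved in Section \ref{sec5}.
Beyond basic hypersurface geometry and linear elliptic theory, we quote only
the standard properties of functions of eigenvalues, the interior
Evans--Krylov estimate, and degree theory on a closed manifold.

\section{Formulas on graphs}
\label{sec2}

Let $\Sigma$ be a graph with upward hyperbolic unit normal $\vn$ and second
fundamental form $h$. Let $\bnabla$ be the connection of $\bfH^{n+1}$. In this
section and in Section \ref{sec4}, subscripts on $z$, $\nu$, $\psi$ and
$h_{ij}$ denote covariant derivatives on $\Sigma$ in a hyperbolic orthonormal
frame $\tau_1,\dots,\tau_n$. The restriction to $\Sigma$ of a function $\psi$
on $\bfH^{n+1}$ satisfies
\begin{equation}
\label{restrict}
\psi_{ij}=\bnabla^2\psi(\tau_i,\tau_j)+h_{ij}\,\vn(\psi).
\end{equation}
The function $z=\log x_{n+1}$ has $|\bnabla z|=1$,
$\bnabla^2z=dz\otimes dz-\bar g$ and $\vn(z)=\nu$. In particular
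$\sum z_i^2\le1$. By the Codazzi equation, $h_{ijk}$ is totally symmetric.

The following identities are standard; compare \cite{GS}.

\begin{lemma}
\label{formulas}
At a point where $h_{ij}=\kappa_i\delta_{ij}$ we have, for each $i$,
\begin{align}
\label{nu1}
\nu_i&=(\nu-\kappa_i)z_i,\\
\label{nu2}
\nu_{ii}&=\kappa_i(1+\nu^2)-\nu(1+\kappa_i^2)+2z_i\nu_i-\sum_jh_{iij}z_j,\\
\label{simons}
h_{11ii}&=\kappa_i(1+\kappa_1^2)-\kappa_1(1+\kappa_i^2)+h_{ii11}.
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\nu=\langle\bnabla z,\vn\rangle$ gives
$\nu_i=\nu z_i-\sum_jh_{ij}z_j$, hence \eqref{nu1}. A second differentiation
gives
\[
\nu_{ii}=z_i\nu_i+(\nu-\kappa_i)z_{ii}-\sum_jh_{iij}z_j .
\]
By \eqref{restrict}, $z_{ii}=z_i^2-1+\nu\kappa_i$, and \eqref{nu2} follows.
The Codazzi, Ricci and Gauss equations give
$h_{11ii}-h_{ii11}=(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i)$, which is
\eqref{simons}.
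\end{proof}

For a positive definite symmetric matrix $A$ let $F(A)$ be the value of $f$
at its eigenvalues, and let $F^{ij}$, $F^{ij,kl}$ be the derivatives of $F$.
Suppose $A=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$ with $\kappa_1$
largest. Then $F^{ij}=f_i\delta_{ij}$. By symmetry and concavity,
$f_i\ge f_1$, with equality if $\kappa_i=\kappa_1$. The inequality of Andrews
\cite{Andrews} and Gerhardt \cite{Gerhardt} gives, for symmetric $B$,
\[
-F^{ij,kl}B_{ij}B_{kl}\ge
2\sum_{\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}B_{1i}^2 .
\]
As all $\kappa_i$ are positive, it follows that
\begin{equation}
\label{AG}
-F^{ij,kl}B_{ij}B_{kl}\ge\frac2{\kappa_1}\sum_i(f_i-f_1)B_{1i}^2 .
\end{equation}

\section{Height and gradient estimates}
\label{sec3}

In this section we show that the penalty keeps $u$ comparable to $\rho$.
Convexity then bounds the gradient.

\begin{proposition}
\label{C1}
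An admissible solution of \eqref{pen} satisfies
\[
(1-\sigma)\rho\le u\le C\rho,\qquad |Du|\le C,
\]
with $C$ depending only on $\sigma$ and $m$.
\end{proposition}

\begin{proof}
At a point where $u/\rho$ attains its maximum $s$ we have
$uD^2u\le s^2\rho D^2\rho\le s^2I$. Since $0<\gamma\le I$, \eqref{A} gives
$\kappa_i\le1+s^2$. Hence $\beta(s)\le1+s^2$ by \eqref{f4}. This bounds $s$,
because $\beta$ grows cubically.

Now let $s$ be the minimum of $u/\rho$; we may assume $s<1$. At a minimum
point, $|Du|=s|D\rho|\le s$ and $uD^2u\ge-s^2I$. Therefore
\[
\sigma=\beta(s)\ge\min\kappa_i\ge\frac{1-s^2}{\sqrt{1+s^2}}\ge1-s .
\]

Finally, regard $u$ as a function on $\bfR^n$. If $Du(x)\ne0$, put
$y=x+u(x)Du(x)/|Du(x)|$. The convex function $u^2+|x|^2$ lies above its
tangent plane at $x$, so
\[
u(y)^2\ge u(x)^2+2u(x)Du(x)\cdot(y-x)-|y-x|^2=2u(x)^2|Du(x)| .
\]
On the other hand,
$u(y)\le C\rho(y)\le C(\rho(x)+u(x))\le C'u(x)$. This bounds $|Du(x)|$.
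\end{proof}

\section{Curvature estimates}
\label{sec4}

In this section we prove Theorem \ref{curv} and complete the a priori
estimates for \eqref{pen}.

\begin{proof}[Proof of Theorem \ref{curv}]
By periodicity, $\kappa_{\max}/\nu$ attains its maximum $M$ at a point
$\vx_0$ of the graph. Take an orthonormal basis of principal directions at
$\vx_0$ with $\kappa_1=\kappa_{\max}$, and extend it by parallel transport
along the geodesics of $\Sigma$ issuing from $\vx_0$. We claim that
\begin{equation}
\label{claim}
\kappa_1\nu\le5+3\Lambda/\sigma\quad\text{at $\vx_0$}.
\end{equation}
This suffices, since $\kappa_{\max}\le M$ everywhere and
$M=(\kappa_1\nu)w^2$ at $\vx_0$. We may assume $\kappa_1\ge1$.

The function $h_{11}-M\nu$ has a local maximum, equal to zero, at $\vx_0$.
Put $q_i=1-\kappa_i/\nu$. At $\vx_0$ we then have, using \eqref{nu1},
\begin{equation}
\label{max}
\frac{h_{11i}}{\kappa_1}=\frac{\nu_i}{\nu}=q_iz_i,\qquad
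\frac{h_{11ii}}{\kappa_1}-\frac{\nu_{ii}}{\nu}\le0 .
\end{equation}
When \eqref{nu2} and \eqref{simons} are inserted in this inequality, the
terms $1+\kappa_i^2$ cancel, leaving
\begin{equation}
\label{each}
0\ge\kappa_i\Big(\kappa_1+\frac1{\kappa_1}-\nu-\frac1\nu\Big)
 +\frac{h_{ii11}}{\kappa_1}+\frac1\nu\sum_jh_{iij}z_j-2q_iz_i^2 .
\end{equation}
Differentiate the equation $F(h)=\psi$ once and twice. By \eqref{AG} with
$B_{ij}=h_{ij1}$, and \eqref{max},
\[
\sum_if_ih_{iij}=\psi_j,\qquad
\sum_if_ih_{ii11}\ge\psi_{11}+2\kappa_1\sum_i(f_i-f_1)q_i^2z_i^2 .
\]
Multiplying \eqref{each} by $f_i$ and summing, we obtain
\begin{equation}
\label{sum}
\begin{aligned}
0\ge{}&\psi\Big(\kappa_1+\frac1{\kappa_1}-\nu-\frac1\nu\Big)
 +\frac{\psi_{11}}{\kappa_1}+\frac1\nu\sum_j\psi_jz_j\\
 &+2\sum_i\big[(f_i-f_1)q_i^2-f_iq_i\big]z_i^2 .
\end{aligned}
\end{equation}

Now $f_i\ge f_1$, $q_i^2\ge2q_i-1$ and $q_i\le1$. Also $f_i\kappa_i\le\psi$
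by \eqref{f4}. So for every $i$,
\begin{equation}
\label{key}
\begin{aligned}
(f_i-f_1)q_i^2-f_iq_i&\ge-f_i(1-q_i)-f_1(2q_i-1)\\
&\ge-\frac{f_i\kappa_i}{\nu}-f_1
 \ge-\psi\Big(\frac1\nu+\frac1{\kappa_1}\Big).
\end{aligned}
\end{equation}
Moreover $\sum z_i^2\le1$, $\sum\psi_jz_j\ge-\Lambda$, and
$\psi_{11}\ge-\Lambda(1+\kappa_1)$ by \eqref{restrict}. Since
$\nu\le1\le\kappa_1$, \eqref{sum} implies
\[
0\ge\psi\Big(\kappa_1-\frac1{\kappa_1}-\nu-\frac3\nu\Big)-\frac{3\Lambda}\nu
 \ge\psi\Big(\kappa_1-\frac5\nu\Big)-\frac{3\Lambda}\nu .
\]
As $\psi\ge\sigma$, this proves \eqref{claim}.
\end{proof}

\begin{corollary}
\label{C2}
Every smooth admissible solution of \eqref{pen} satisfies \eqref{est}.
\end{corollary}

\begin{proof}
Let $s=x_{n+1}/\rho(x)$ and $\psi=\beta(s)$. On the graph,
$1-\sigma\le s\le C$ by Proposition \ref{C1}. By \eqref{rho},
\[
x_{n+1}|D\log\rho|\le s,\qquad x_{n+1}^2|D^2\log\rho|\le2s^2 .
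\]
Hence the Euclidean derivatives of $\psi$ in $\bfR^{n+1}$ satisfy
$x_{n+1}|D\psi|+x_{n+1}^2|D^2\psi|\le C$ on the graph. The Christoffel symbols
of $\bar g$ are $O(1/x_{n+1})$, so Theorem \ref{curv} applies with
$\Lambda\le C$ and gives $\kappa_i\le C$. By \eqref{f2}, the set
$\{\lambda\in K_n^+:\max\lambda_i\le C,\ f(\lambda)\ge\sigma\}$ is compact,
which gives the lower bound for $\kappa_i$. The bound for $u|D^2u|$ now
follows from \eqref{A}.
\end{proof}

\section{Existence and the asymptotic angle}
\label{sec5}

In this section we solve \eqref{pen} and pass to the limit. Fix
$\alpha\in(0,1)$. We use two standard facts.

\smallskip
\noindent\emph{Interior regularity} (Evans--Krylov and Schauder; see
\cite[Chapter 17]{GT}). Let $u$ be an admissible $C^4$ solution of
$f(\kappa[u])=\psi(x,u)$ in an open set $V$, with $\psi$ smooth. Suppose $u$,
$1/u$, $|Du|$, $\kappa_i$ and $1/\kappa_i$ are at most $N$, so that the
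equation is uniformly elliptic at $u$ as well as concave. Then $u$ is smooth.
Each of its derivatives is bounded on each compact subset of $V$ in terms of
$N$, $f$ and bounds for the derivatives of $\psi$ on $V\times[1/N,N]$.

\smallskip
\noindent\emph{Degree theory} (Li \cite{Li}). Let $\mathcal O$ be a bounded
open subset of $C^{4,\alpha}(\bfT)$, and let
$\Phi_t[u]=\Phi(t,x,u,Du,D^2u)$, $0\le t\le1$, with $\Phi$ smooth. Suppose the
$\Phi_t$ are uniformly elliptic on $\ol{\mathcal O}$ and have no zeros on
$\partial\mathcal O$. If $\Phi_0$ has exactly one zero in $\mathcal O$, and
its linearization there is invertible, then
$\deg(\Phi_t,\mathcal O,0)=\pm1$ for all $t$. In particular $\Phi_1$ has a
zero in $\mathcal O$.

\begin{proof}[Proof of Theorem \ref{periodic}]
By Corollary \ref{C2}, only existence remains. The weights
$\rho_t=t\rho+(1-t)\min\rho$ satisfy \eqref{rho}, since $\rho_t\le\rho$. Put
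\[
\Phi_t[u]=f(\kappa[u])-\beta(u/\rho_t).
\]
By Corollary \ref{C2} and interior regularity, there is $R$ such that, for
all $t\in[0,1]$, every admissible $C^{4,\alpha}$ zero of $\Phi_t$ lies in
\[
\mathcal O=\big\{u:\ \|u\|_{C^{4,\alpha}(\bfT)}<R,\ \ u>1/R,\ \
\min\kappa_i[u]>1/R\big\}.
\]
The $2$-jets of functions in $\ol{\mathcal O}$ lie in a compact set of
admissible jets. So the $\Phi_t$ are uniformly elliptic on $\ol{\mathcal O}$
and have no zeros on $\partial\mathcal O$. (A cutoff away from this compact
set makes $\Phi$ globally defined.)

For $t=0$ the weight is constant. Let $s_0>m$ be the unique root of
$\beta(s_0)=1$. We have $\kappa_i\le1$ at a maximum of $u$ and $\kappa_i\ge1$
at a minimum, so a zero of $\Phi_0$ satisfies $\max u\le s_0\rho_0\le\min u$.
Thus the horosphere $u\equiv s_0\rho_0$ is the only zero. The linearization
there is
\[
\frac{s_0\rho_0}{n}\,\Delta-\frac{\beta'(s_0)}{\rho_0},
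\]
which is invertible because $\beta'(s_0)>0$. Hence $\Phi_1$ has a zero in
$\mathcal O$, and this zero is smooth.
\end{proof}

We now turn to the domain $\Omega$. Let $d$ be the Euclidean distance to
$\partial\Omega$. Choose $r>0$ so that $\Omega$ has interior and exterior
tangent balls of radius $r$ at every boundary point, and put
$a=\sigma/\sqrt{1-\sigma^2}$.

\begin{lemma}
\label{spheres}
Let $u\in C^2(\Omega)\cap C^0(\ol\Omega)$ be admissible, with $u=0$ on
$\partial\Omega$.

\emph{(i)} If $f(\kappa[u])\ge\sigma$ in $\Omega$, then
\[
au\le d+\frac{d^2+u^2}{2r}\le\Big(1+\frac{\diam\Omega}{2r}\Big)d .
\]

\emph{(ii)} If $f(\kappa[u])\le\sigma$ in $\Omega$, then
\[
au\ge d-\frac{d^2+u^2}{2r}.
\]
\end{lemma}

\begin{proof}
Let $B_r(p)\subset\bfR^n$ be a ball whose closure is disjoint from
$\ol\Omega$ in case (i), and contained in $\Omega$ in case (ii). The function
\[
\ell(x)=\frac{|x-p|^2+u(x)^2-r^2}{2u(x)}
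\]
tends to $+\infty$ at $\partial\Omega$, so it attains a minimum $c$ in
$\Omega$. This means that the open Euclidean ball $B\subset\bfR^{n+1}$ with
center $(p,c)$ and radius $R=\sqrt{r^2+c^2}$ misses the graph $\Sigma$, while
$\partial B$ touches $\Sigma$. By \eqref{kappa}, the hyperbolic principal
curvatures of $\partial B$ for the inner normal all equal $c/R$.

The set $B\cap\bfH^{n+1}$ is connected and contains the points just above
$(p,0)$. It therefore lies outside the region
$\{x\in\Omega,\ 0<x_{n+1}<u(x)\}$ in case (i), and inside it in case (ii). In
case (i) the upward normal of $\Sigma$ at the contact point points into $B$,
so $\kappa_i\le c/R$ there, and $c/R\ge\sigma$ by \eqref{f4}. In case (ii) it
points out of $B$, so $\kappa_i\ge-c/R$ and $c/R\ge-\sigma$. Thus
\begin{equation}
\label{ell}
|x-p|^2+u^2-r^2\ge\pm2rau\quad\text{in $\Omega$},
\end{equation}
with the upper sign in case (i). Applying this to smaller concentric balls
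and taking a limit, we see that \eqref{ell} also holds for tangent balls.

Given $x\in\Omega$, take the ball tangent at a nearest boundary point $x'$.
Then $|x-p|^2=(r\pm d)^2$, and \eqref{ell} becomes (ii) or the first
inequality of (i). For the second, prolong the segment from $x'$ through $x$
until it first meets $\partial\Omega$ again, at $x''$. Along this chord the
function $y\mapsto u(y)^2+|y-x'|^2$ is convex, with end values $0$ and
$|x''-x'|^2$. Hence $u^2+d^2\le d\,|x''-x'|\le d\diam\Omega$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Place $\ol\Omega$ inside an open cube of side $L$ and regard it as a subset
of $\bfT$. Choose $\phi\in C^\infty(\bfT)$ which is positive in $\Omega$,
negative outside $\ol\Omega$, and has $D\phi\ne0$ on $\partial\Omega$. After
multiplying $\phi$ by a small constant, we may assume that $|\phi|$,
$|D\phi|$ and $|D^2\phi|$ are at most $\frac12$. The functions $\phi$ and $d$
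are comparable in $\Omega$, so we can fix $m\ge1$ in \eqref{beta} such that
\begin{equation}
\label{m}
\Big(1+\frac{\diam\Omega}{2r}\Big)d\le am\phi\quad\text{in $\Omega$}.
\end{equation}

For $0<\e\le\frac12$ put
\[
\rho_\e=\eta(\phi),\qquad \eta(t)=\tfrac12\big(t+\sqrt{t^2+\e^2}\big).
\]
We have $0<\rho_\e\le1$, $0<\eta'<1$ and $0<\eta\eta''\le\frac12$, so
$\rho_\e$ satisfies \eqref{rho}. As $\e\to0$, $\rho_\e$ tends to
$\max(\phi,0)$ uniformly on $\bfT$, and smoothly on compact subsets of
$\Omega$.

Let $u_\e$ be a solution of \eqref{pen} with weight $\rho_\e$. By \eqref{est}
and interior regularity, a subsequence converges to a function $u$, uniformly
on $\bfT$ and smoothly on compact subsets of $\Omega$. In $\Omega$ the limit
is admissible and satisfies \eqref{main1} together with
\[
(1-\sigma)\phi\le u\le C\phi,\qquad f(\kappa[u])=\beta(u/\phi)\ge\sigma .
\]
In particular $u=0$ on $\partial\Omega$. The graph of $u$ over $\Omega$
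therefore has asymptotic boundary $\Gamma$ and is closed in $\bfH^{n+1}$,
hence complete. The Hessians
$D^2(u_\e^2)=2Du_\e\otimes Du_\e+2u_\e D^2u_\e$ are uniformly bounded on
$\bfT$, so $u^2\in C^{1,1}(\ol\Omega)$.

Lemma \ref{spheres}(i) and \eqref{m} give $u\le m\phi$. Thus the penalty is
inactive, and $f(\kappa[u])=\sigma$ in $\Omega$.

Both parts of Lemma \ref{spheres} now apply, so $v=au-d$ satisfies
$|v|\le Cd^2$. Near $\partial\Omega$, where $d$ is smooth, we also have
$|D^2v|\le C/d$ by \eqref{main1}. For small $d=d(x)$, Taylor's formula on the
ball of radius $d^{3/2}\le d/2$ about $x$ gives
\[
|Dv(x)|\le C\Big(\frac{d^2}{d^{3/2}}+\frac{d^{3/2}}{d}\Big)=2C\sqrt d .
\]
Hence $u\in C^1(\ol\Omega)$ and $|Du|=1/a$ on $\partial\Omega$. Since
$1+a^{-2}=\sigma^{-2}$, this is \eqref{main2}.
\end{proof}

\end{document}
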